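\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\d{\,{\rm d}}
\def\cD{\mathcal{D}}
\def\cA{\mathcal{A}}

\title{From Schoenberg functions to non-Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berg and Porcu described all isotropic and stationary covariance functions on $\S^d\times\R$, and thereby all Gaussian fields of this type. For non-Gaussian data, Matheron's isofactorial models prescribe the bivariate distributions instead: the values at two sites should behave like a stationary reversible diffusion observed at a time lag equal to the variogram. We determine all one-dimensional diffusions for which such a field exists for every variogram of the Berg--Porcu class. They are the Hermite diffusion and the Laguerre and Jacobi diffusions with half-integer shape parameters. No smoothness and no polynomial structure are assumed. The main step shows that the existence of the fields forces the invariant density to be an entire function of the Laguerre--P\'olya class. For diffusions on a manifold, the same argument forces nonnegative sectional curvature.
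\end{abstract}

MSC: Primary 60G60, Secondary 43A35, 60J60, 33C45

{\bf Keywords}: Positive definite; Space-time variograms; Isofactorial models; Laguerre--P\'olya class

\section{Introduction}

Schoenberg \cite{S2} determined the isotropic positive definite functions on the sphere $\S^d$. Berg and Porcu \cite{BP} did the same for $\S^d\times G$, where $G$ is a locally compact group. Their class $\mathcal P(\S^d,G)$ consists of the continuous functions $f$ on $[-1,1]\times G$ for which $f(\xi\cdot\eta,u^{-1}v)$ is a positive semidefinite kernel. Each such $f$ is a Gegenbauer series whose coefficients, the Schoenberg functions, are positive definite on $G$. The case $d=2$, $G=\R$ is the one used for global data evolving in time, see \cite{PAF}. Every real $f$ in the class is the covariance of a Gaussian field, so for Gaussian data we know exactly which models exist.

Quantities such as rainfall or cloud fraction are not Gaussian, and their nonlinear prediction requires bivariate distributions. A classical way of specifying these is due to Matheron \cite{M1,M2}, see also \cite[Chapter 6]{CD}. One takes a reversible Markov semigroup $(P_s)$ with invariant law $\mu$, and a variogram $\gamma$ on the set of sites, and asks for a random field $X$ with
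\begin{equation}\label{eq:model}
{\rm Prob}\bigl(X(t)\in A,\;X(t')\in B\bigr)=\int_A P_{\gamma(t,t')}1_B\d\mu
\end{equation}
for all sites $t,t'$. If $P_sh_n=e^{-\lambda_ns/2}h_n$ for an orthonormal basis $(h_n)$, the right-hand side has the Lancaster expansion \cite{La}
$$
\sum_n e^{-\lambda_n\gamma(t,t')/2}\,h_n(x)h_n(x')\d\mu(x)\d\mu(x'),
$$
and the model is called isofactorial.

The right-hand side of \eqref{eq:model} is always a probability distribution. Moreover, each kernel $e^{-\lambda_n\gamma/2}$ is positive semidefinite by another theorem of Schoenberg \cite{S1}. So \eqref{eq:model} passes every test based on covariances of functions of single values. This does not show that a field exists. For the Ornstein--Uhlenbeck (Hermite) semigroup a Gaussian field does the job. For the Laguerre semigroup with half-integer shape parameter, one uses a sum of squares of Gaussian fields, cf.\ \cite{E,LRT}. The question is which other diffusions can be used as freely as these.

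We answer it completely for one-dimensional diffusions. {\em Equation \eqref{eq:model} can be solved for every variogram coming from $\mathcal P(\S^d,\R)$ if and only if, after a monotone change of the state variable, the diffusion is of Hermite, Laguerre or Jacobi type, with all shape parameters in $\{\frac12,1,\frac32,\ldots\}$.} In these cases it can be solved for every variogram on every set. The precise statement is Theorem~\ref{thm:main}. The Jacobi case provides isotropic and stationary fields with beta marginals and explicit bivariate densities.

The idea behind the necessity is as follows. Suppose that $X$ solves \eqref{eq:model} on $\R^N$ for $\gamma=|t-t'|^2$, and measure the state in the intrinsic coordinate of the diffusion. For large $N$ the field nearly solves the equations $|\nabla X|^2=N$ and $\Delta X=N(\log p)'(X)$, where $p$ is the invariant density. Repeated differentiation expresses all derivatives of $\log p$ through traces of powers of the Hessian of $X$. The Hessian is a real symmetric matrix, and it follows that $p$ is a limit of polynomials with only real zeros. The shape parameters are quantized because zeros have integer multiplicities.

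Let us relate this to earlier work. The Hermite, Laguerre and Jacobi diffusions are known to be the only ones with polynomial eigenfunctions, see Mazet \cite{Maz}. There the parameters are arbitrary, whereas here they are quantized and nothing is assumed about eigenfunctions. It follows from Br\"and\'en \cite{Br} that the multivariate gamma law with Laplace transform $\det(I+AZ)^{-\alpha}$ exists for all real positive semidefinite $A$ only if $2\alpha$ is an integer. That result concerns one prescribed joint law, while \eqref{eq:model} leaves everything beyond pairs free. To our knowledge no classification for \eqref{eq:model} has been given before.

Several tools are borrowed. The Riccati identity in Section 4 is the one used for isoparametric hypersurfaces \cite{CR}, and the operator $\Gamma$ is that of \cite{BGL}. Laguerre--P\'olya functions arise from spectra of large symmetric or Hermitian matrices in the manner of Olshanski and Vershik \cite{OV}. The stochastic equation in Section 5 is the one defining heat kernel measures on loop and current groups \cite{Mal,Dr,Le}. The passage from a Pick function to curvature in Section 6 follows an idea of Lempert and Sz\H{o}ke \cite{LS}.

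Section 2 fixes the notation, and Section 3 states the results. Section 4 proves the necessary conditions, and Section 5 constructs the fields. Section 6 treats vector-valued and directional data.

\section{Background}

A {\em variogram} on a set $T$ is a kernel $\gamma(t,t')=\|a(t)-a(t')\|^2$, where $a$ maps $T$ into a real Hilbert space. By \cite{S1}, a real symmetric kernel $\gamma$ vanishing on the diagonal is a variogram if and only if $e^{-c\gamma}$ is positive semidefinite for all $c>0$. Let $c_n(d,x)$ be the Gegenbauer polynomials of $\S^d$ normalized by $c_n(d,1)=1$, and put $c_n(\infty,x)=x^n$.

\begin{thm}[Berg and Porcu \cite{BP}]\label{thm:BP}
Let $d\in\N\cup\{\infty\}$. The class $\mathcal P(\S^d,G)$ consists of the series
$f(x,u)=\sum_{n\ge0}\varphi_{n,d}(u)c_n(d,x)$,
where the $\varphi_{n,d}$ are continuous and positive definite on $G$ and $\sum\varphi_{n,d}(e)<\infty$.
\end{thm}

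Each real $f\in\mathcal P(\S^d,G)$ gives a variogram on $\S^d\times G$, namely
$$
\gamma_f\bigl((\xi,u),(\eta,v)\bigr)=f(1,e)-f(\xi\cdot\eta,u^{-1}v).
$$

By a {\em model} we mean a Borel probability measure $\mu$ on a Polish space $E$, together with a strongly continuous semigroup $P_s=e^{sL/2}$ of self-adjoint, positivity preserving operators on $L^2(\mu)$ with $P_s1=1$. The formula $\mu_s(A\times B)=\langle 1_A,P_s1_B\rangle$ defines probability measures on $E^2$, which depend weakly continuously on $s\ge0$. We put
$$
\cD=\bigcap_{n\ge1}{\rm Dom}(L^n)\cap\bigcap_{q<\infty}L^q(\mu),\qquad
\Gamma(\varphi,\psi)=\tfrac12\bigl(L(\varphi\psi)-\varphi L\psi-\psi L\varphi\bigr),
$$
the latter whenever it makes sense, and $\Gamma(\varphi)=\Gamma(\varphi,\varphi)$. The space $\cD$ contains $P_s\zeta$ for every bounded $\zeta$ and $s>0$.

A {\em one-dimensional diffusion model} is given by a probability measure $\mu$ on $\R$ whose support is a non-degenerate closed interval $J$. Its generator $L$ is the self-adjoint operator associated with the form
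\begin{equation}\label{eq:form}
-\langle L\varphi,\psi\rangle=\int_J\varphi'(y)\psi'(y)\d y .
\end{equation}
The domain of the form consists of the locally absolutely continuous $\varphi\in L^2(\mu)$ with $\varphi'\in L^2({\rm d}y)$, see \cite{FOT}. These are the positive recurrent regular diffusions in natural scale. The measure $\mu$ may be singular or have atoms. We identify two models that differ by a strictly monotone continuous change of the state variable.

Let $p$ be a continuous positive probability density on an open interval $I$. The substitution ${\rm d}y={\rm d}x/p$ gives a model $P(I,p)$ with form $\int_I\varphi_x\psi_x\,p\d x$. If $p$ is smooth, then
$$
L\varphi=\varphi_{xx}+b\varphi_x,\qquad b=p'/p,
$$
with reflection at attainable endpoints. The classical examples, for $a>0$ and real $m,k>-1$, are the following.
\begin{center}
\begin{tabular}{lll}
Hermite: & $I=\R$, & $p\propto e^{-ax^2/2}$,\\
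Laguerre: & $I=\,]0,\infty[$, & $p\propto x^me^{-ax^2/2}$,\\
Jacobi: & $I=\,]0,\pi/(2a)[$, & $p\propto\sin^m(ax)\cos^k(ax)$.
\end{tabular}
\end{center}
The polynomials of the same names, in the variables $x$, $x^2$ and $\sin^2(ax)$, form complete systems of eigenfunctions. In the Laguerre model $ax^2/2$ has a gamma law with shape parameter $(m+1)/2$. In the Jacobi model $\sin^2(ax)$ has a beta law with parameters $(m+1)/2$ and $(k+1)/2$.

Finally, the {\em Laguerre--P\'olya class} $\mathcal{LP}$ consists of the non-zero entire functions that are locally uniform limits of real polynomials with only real zeros. Such a function has only real zeros and is of order at most $2$, see \cite[Chapter VIII]{Lev}.

\section{Main Results}

\begin{defn}
A model is {\em realizable} on $(T,\gamma)$ if there is a random field $(X(t))_{t\in T}$ such that $(X(t),X(t'))$ has law $\mu_{\gamma(t,t')}$ for all $t,t'\in T$. It is {\em universal} if it is realizable for every variogram on every set.
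\end{defn}

No invariance or continuity is required of the field. Universality can be tested on small families of variograms.

\begin{prop}\label{thm:equi}
Fix $d\in\N\cup\{\infty\}$. For any model the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] It is universal.
\item[{\rm(ii)}] It is realizable on $(\S^d\times\R,\gamma_f)$ for every real $f\in\mathcal P(\S^d,\R)$.
\item[{\rm(iii)}] It is realizable on $(\S^N,c(1-\xi\cdot\eta))$ for all $N\in\N$ and $c>0$.
\item[{\rm(iv)}] It is realizable on $(\R^N,|t-t'|^2)$ for all $N\in\N$.
\end{enumerate}
\end{prop}

Our first main result is the classification.

\begin{thm}\label{thm:main}
A one-dimensional diffusion model is universal if and only if it is a Hermite model, a Laguerre model with $m\in\N_0$, or a Jacobi model with $m,k\in\N_0$.

In these cases the field can be chosen so that its law depends only on $\gamma$. In particular, for every locally compact group $G$, every $d\in\N\cup\{\infty\}$ and every real $f\in\mathcal P(\S^d,G)$, there is an isotropic and stationary field on $\S^d\times G$ with bivariate laws $\mu_{\gamma_f}$.
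\end{thm}

\begin{cor}\label{thm:finite}
For every other one-dimensional diffusion model there are a real $f\in\mathcal P(\S^2,\R)$ and finitely many sites in $\S^2\times\R$ at which no joint law has the bivariate marginals \eqref{eq:model} for $\gamma=\gamma_f$. The model also fails to be realizable on $(\R^N,|t-t'|^2)$ for all large $N$.
\end{cor}

\begin{rem}{\rm
A non-universal model can be realizable for particular variograms. For instance, the diffusion itself realizes it on $(\R,|t-t'|)$. We do not determine these variograms, nor the smallest $N$ in Corollary~\ref{thm:finite}. Models with jumps are discussed in Remark~\ref{thm:jump}.}
\end{rem}

The second main result is the source of the rigidity, and it holds for state spaces of any dimension. Let $M$ be a connected Riemannian manifold, not necessarily complete, and let $\mu$ have a smooth positive density $p$ on $M$. A {\em smooth model on $M$} is a model whose generator extends $\Delta+\nabla\log p\cdot\nabla$ on $C_c^\infty(M)$. We also write $L$ for this differential operator.

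\begin{thm}\label{thm:LP}
Suppose that a smooth model on $M$ is universal. Let $u$ be a smooth function with $|\nabla u|=1$ on an open subset of $M$. Let $c$ be an integral curve of $\nabla u$, defined on an open interval containing $0$. Then
$$
h\mapsto\exp\int_0^h (Lu)(c(r))\d r
$$
is the restriction of a function in $\mathcal{LP}$.
\end{thm}

For $M=I\subseteq\R$ and $u(x)=x$, this says that $p$ itself extends to a function in $\mathcal{LP}$.

\section{Proofs}

{\it Proof of Proposition~\ref{thm:equi}.}
Clearly (i) implies the other conditions. For a finite set $S$ with a variogram $\gamma$, let $K(S,\gamma)$ be the set of laws on $E^S$ with bivariate marginals $\mu_{\gamma(t,t')}$. All one-point marginals equal $\mu$, so these laws form a tight family, and $K(S,\gamma)$ is compact. This has two consequences.

First, a model is realizable on $T$ as soon as it is realizable on all finite subsets of $T$. Indeed, a projective limit of non-empty compact spaces is non-empty, and Kolmogorov's theorem applies. Hence (iv) implies (i). Second, by the continuity of $s\mapsto\mu_s$, the set of variograms on $S$ with $K(S,\gamma)\ne\emptyset$ is closed.

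It remains to approximate the matrix $[|a_j-a_l|^2]$, for given $a_1,\ldots,a_n\in\R^N$, by the variograms in (iii) and (ii). For (iii), take $\xi_j=(\varepsilon a_j,(1-\varepsilon^2|a_j|^2)^{1/2})$ and $c=2\varepsilon^{-2}$, and let $\varepsilon\to0$.

For (ii), choose rationally independent times $u_1,\ldots,u_n$. By Kronecker's theorem there are $\omega_1,\ldots,\omega_N$ such that $\omega_iu_j$ is within $\varepsilon^2$ of $\varepsilon a_{j,i}$ modulo $2\pi$, for all $i,j$. The function $f(x,u)=2\varepsilon^{-2}\sum_i\cos(\omega_iu)$ belongs to $\mathcal P(\S^d,\R)$, and $f(1,0)-f(1,u_j-u_l)\to|a_j-a_l|^2$ as $\varepsilon\to0$. $\quad\square$

\medskip
Corollary~\ref{thm:finite} follows from this proof and Theorem~\ref{thm:main}. In the next lemma, $L^q$ refers to a probability space.

\begin{lemma}\label{thm:interp}
Let $F:\R^N\to L^2$ be $C^\infty$ with bounded derivatives of all orders, and assume that $\sup_t\|F(t)\|_q<\infty$ for all $q<\infty$. Then $F$ is $C^\infty$ as a map into each $L^q$. Moreover, $\sup_t\|\partial^\alpha F(t)\|_q$ has a bound that depends on $q$, $|\alpha|$ and the assumed bounds, but not on $N$.
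\end{lemma}

\begin{proof}
Let $\kappa$ be a Schwartz function whose Fourier transform is $1$ near $0$, and put $\kappa_j=2^{jN}\kappa(2^j\cdot)$. Then $F=\sum_{j\ge0}F_j$, where $F_0=\kappa_0*F$ and $F_j=(\kappa_j-\kappa_{j-1})*F$. For $q\ge2$ we have $\|\partial^\alpha F_j(t)\|_{2q}\le C2^{j|\alpha|}$. All moments of $\kappa_j-\kappa_{j-1}$ vanish, so Taylor's formula gives $\|\partial^\alpha F_j(t)\|_2\le C_n2^{-jn}$ for every $n$. By H\"older's inequality, $\sum\partial^\alpha F_j$ converges in $L^q$, uniformly in $t$.

The derivative $\partial^\alpha$ involves at most $|\alpha|$ variables. Applying the argument in these variables only gives a bound independent of $N$.
\end{proof}

For the rest of this section the model is universal, and $X$ is a field realizing it on $(\ell_2,\|t-t'\|^2)$. We regard $\R^N$ as the span of the first $N$ basis vectors and write
$$
\widehat\varphi(t)=\varphi(X(t)),\qquad \Delta_N=\frac1N\sum_{l=1}^N\partial_l^2 .
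$$

\begin{lemma}\label{thm:alg}
Let $\varphi\in\cD$. Then $\widehat\varphi$ is $C^\infty$ from $\R^N$ into each $L^q$, with $\|\partial^\alpha\widehat\varphi(t)\|_q\le C(\varphi,q,|\alpha|)$ for all $N$ and $t$, and
\begin{equation}\label{eq:lap}
\bigl\|\Delta_N\widehat\varphi(t)-\widehat{L\varphi}(t)\bigr\|_2^2=\frac2N\|L\varphi\|_2^2 .
\end{equation}
The space $\cD$ is an algebra, and it is stable under $L$ and $\Gamma$.
\end{lemma}

\begin{proof}
For $\varphi,\psi\in L^2(\mu)$ let $\nu_{\varphi,\psi}$ be the spectral measure of $-L$. Let $g_\lambda$ be the centred normal law on $\R^N$ with covariance $\lambda I$. Then
$$
{\rm E}\,\widehat\varphi(t)\widehat\psi(t')=\langle\varphi,P_{|t-t'|^2}\psi\rangle
=\iint e^{i(t-t')\cdot\omega}\d g_\lambda(\omega)\d\nu_{\varphi,\psi}(\lambda).
$$
Hence $\widehat\varphi$ is $C^\infty$ into $L^2$ if and only if $\nu_{\varphi,\varphi}$ has moments of all orders, that is, if and only if $\varphi\in\bigcap_n{\rm Dom}(L^n)$. In that case
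$$
\|\partial^\alpha\widehat\varphi(t)\|_2^2\le(2|\alpha|-1)!!\int\lambda^{|\alpha|}\d\nu_{\varphi,\varphi}(\lambda),
$$
and Lemma~\ref{thm:interp} gives the first assertion. The left-hand side of \eqref{eq:lap} equals
$$
\iint\bigl(\lambda-|\omega|^2/N\bigr)^2\d g_\lambda(\omega)\d\nu_{\varphi,\varphi}(\lambda)=\frac2N\int\lambda^2\d\nu_{\varphi,\varphi}(\lambda).
$$

If $\varphi,\psi\in\cD$, then $\widehat\varphi\,\widehat\psi$ is $C^\infty$ into $L^2$, so $\varphi\psi\in\cD$. The variables $\Delta_N\widehat\varphi(0)$ are bounded in each $L^q$. By \eqref{eq:lap} and Fatou's lemma, $L\varphi\in L^q(\mu)$, and so $L\varphi\in\cD$.
\end{proof}

\begin{rem}\label{thm:jump}{\rm
The lemma with $q=4$ gives $\int(\varphi(x)-\varphi(x'))^4\d\mu_s=O(s^2)$ for $\varphi\in\cD$. A Markov chain with a positive jump rate from $x$ to $x'$ violates this for $\varphi=P_\varepsilon1_{\{x\}}$ with small $\varepsilon$. So the Poisson and negative binomial isofactorial models, for example, are not universal.}
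\end{rem}

We now introduce a calculus that keeps track of errors as $N\to\infty$. An {\em array} is a family of random fields $A=A^{(N)}_{i_1\ldots i_r}$ on $\R^N$, where $r$ is fixed, $N\ge1$ and $1\le i_1,\ldots,i_r\le N$. We require that they are $C^\infty$ into every $L^q$. We also require that $\|\partial^\alpha A(t)\|_q$ has a bound depending on $q$ and $|\alpha|$, but not on $N$, $t$ or the indices.

By Lemma~\ref{thm:alg}, $\widehat\varphi$ is an array for $\varphi\in\cD$. Sums and products of arrays are arrays. So are averages $N^{-1}\sum_l$ over an index, and derivatives $\partial_iA$, with $i$ as a new index. Fix $\chi\in\cD$. We write $A\approx B$ if
$$
\|\widehat\chi(t)(A(t)-B(t))\|_1\to0\quad(N\to\infty),
$$
uniformly in $t$ and the indices.

\begin{lemma}\label{thm:null}
The relation $\approx$ is preserved by sums, products, averages and derivatives. For $\varphi,\psi\in\cD$ we have
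\begin{equation}\label{eq:two}
\Delta_N\widehat\varphi\approx\widehat{L\varphi},\qquad
\frac1N\sum_{l=1}^N\partial_l\widehat\varphi\,\partial_l\widehat\psi\approx\widehat{\Gamma(\varphi,\psi)} .
\end{equation}
\end{lemma}

\begin{proof}
Sums and averages are clear. Let $A\approx0$. Since $\widehat\chi A$ is bounded in $L^3$, it tends to $0$ in $L^2$. Hence $AB\approx0$ for every array $B$.

The array $Z=\widehat\chi^2A$ therefore tends to $0$ in $L^1$. For each $h>0$, Taylor's formula gives
$$
\|\partial_iZ(t)\|_1\le\frac2h\sup_{t'}\|Z(t')\|_1+\frac h2\sup_{t'}\|\partial_i^2Z(t')\|_1 ,
$$
so $\partial_iZ\to0$ in $L^1$ uniformly. The same then holds for $\widehat\chi^2\partial_iA=\partial_iZ-2(\partial_i\widehat\chi)\widehat\chi A$. Since $\|\widehat\chi\,\partial_iA\|_1^2\le\|\widehat\chi^2\partial_iA\|_1\|\partial_iA\|_1$, we get $\partial_iA\approx0$.

The first relation in \eqref{eq:two} follows from \eqref{eq:lap}. Applying it to $\varphi\psi$, $\varphi$ and $\psi$ gives the second.
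\end{proof}

\begin{lemma}\label{thm:power}
Let $(\tau_k)_{k\ge1}$ be real numbers. Suppose that for each $K$ the vector $(\tau_1,\ldots,\tau_K)$ is a limit of vectors $(\sum_js_j,\ldots,\sum_js_j^K)$ formed from finite real sequences $(s_j)$. Then $|\tau_k|\le\tau_2^{k/2}$ for $k\ge2$, and
$$
\exp\sum_{k\ge1}(-1)^{k-1}\frac{\tau_k}{k}z^k
$$
extends from a neighbourhood of $0$ to a function in $\mathcal{LP}$.
\end{lemma}

\begin{proof}
The inequality holds for power sums and passes to the limit. Choose a sequence of finite real sequences whose $k$th power sums tend to $\tau_k$ for every $k$. Since $|1+w|^2\le\exp(2\,{\rm Re}\,w+|w|^2)$, the polynomials $Q(z)=\prod_j(1+s_jz)$ satisfy
$$
|Q(z)|\le\exp\Bigl({\rm Re}\,z\sum_js_j+\tfrac12|z|^2\sum_js_j^2\Bigr).
$$
They thus form a normal family. By Newton's identities, their Taylor coefficients converge to those of the stated function.
\end{proof}

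{\it Proof of Theorem~\ref{thm:LP}.}
Define functions on the domain of $u$ by
\begin{equation}\label{eq:tau}
\tau_1=Lu,\qquad \tau_{k+1}=-\frac1k\,\nabla u\cdot\nabla\tau_k .
\end{equation}
Fix a point $x_0$ of this domain. We claim that the numbers $\tau_k(x_0)$ satisfy the hypothesis of Lemma~\ref{thm:power}.

Modify $u$ outside an open neighbourhood $O$ of $x_0$ so that $u\in C_c^\infty(M)\subseteq\cD$. Then \eqref{eq:tau} defines functions $\tau_k\in C_c^\infty(M)$, which are unchanged on $O$. Let $\chi\in C_c^\infty(O)$ be equal to $1$ near $x_0$, and use this $\chi$ in the definition of $\approx$. Put
$$
U=\widehat u,\qquad H_{ij}=\partial_i\partial_jU,\qquad
D=\frac1N\sum_{l=1}^N(\partial_lU)\,\partial_l,\qquad T_k={\rm tr}\,(H/N)^k .
$$
Each $T_k$ is an array, since it is the average of $H_{i_1i_2}H_{i_2i_3}\cdots H_{i_ki_1}$ over all indices. The operator $D$ satisfies the Leibniz rule and preserves $\approx$. By \eqref{eq:two}, $D\widehat\varphi\approx\widehat{\nabla u\cdot\nabla\varphi}$ for $\varphi\in C_c^\infty(M)$.

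Since $\chi\,(\Gamma(u)-1)=0$, Equation \eqref{eq:two} also gives
$$
\frac1N\sum_l(\partial_lU)^2\approx1 .
$$
Applying $\partial_i\partial_j$ to this relation, we obtain the Riccati identity
$$
DH_{ij}\approx-\frac1N\sum_lH_{il}H_{lj}.
$$
By the Leibniz rule, $DT_k\approx-kT_{k+1}$. Now $T_1=\Delta_NU\approx\widehat{\tau_1}$. If $T_k\approx\widehat{\tau_k}$, then
$$
T_{k+1}\approx-\frac1kDT_k\approx-\frac1kD\widehat{\tau_k}\approx\widehat{\tau_{k+1}} .
$$
Hence $T_k\approx\widehat{\tau_k}$ for all $k$.

Let $K$ and $\varepsilon>0$ be given. Choose a neighbourhood $V$ of $x_0$ on which $\chi=1$ and $|\tau_k-\tau_k(x_0)|<\varepsilon$ for $k\le K$. The event $X(0)\in V$ has probability $\mu(V)>0$. For large $N$ there is therefore an outcome for which $|T_k(0)-\tau_k(x_0)|<2\varepsilon$ for all $k\le K$. The numbers $T_k(0)$ are the power sums of the eigenvalues of the real symmetric matrix $H(0)/N$. This proves the claim.

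Let $\ell(h)=\int_0^h(Lu)(c(r))\d r$. By \eqref{eq:tau},
$$
\ell^{(k)}(h)=(-1)^{k-1}(k-1)!\,\tau_k(c(h)).
$$
The bound $|\tau_k|\le\tau_2^{k/2}$ holds at every point of the curve, so $\ell$ is real analytic. By Lemma~\ref{thm:power}, $e^\ell$ agrees near $0$ with a function in $\mathcal{LP}$. By analyticity the two agree on the whole interval. $\quad\square$

\medskip
Two more lemmas are needed for the classification. The first removes all irregular diffusions.

\begin{lemma}\label{thm:reg}
A universal one-dimensional diffusion model has the form $P(I,p)$ with $p\in C^\infty(I)$. All functions in $\cD$ are smooth on $I$.
\end{lemma}

\begin{proof}
Let $\varphi\in{\rm Dom}(L)$. Test \eqref{eq:form} with $\psi(z)=\int_z^\infty\eta(y)\d y$, where $\eta$ is continuous with compact support in the interior of $J$. This shows that $\varphi'$ has the right-continuous version
\begin{equation}\label{eq:der}
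\varphi'(y)=\int_{]-\infty,y]}L\varphi\d\mu .
\end{equation}
In particular $\varphi$ is Lipschitz on $J$. For $\varphi\in\cD$ we may apply \eqref{eq:der} to both $\varphi$ and $\varphi^2$, and the product rule gives the equality of measures
\begin{equation}\label{eq:energy}
\Gamma(\varphi)\d\mu=\varphi'(y)^2\d y .
\end{equation}

Let $y_0$ be an interior point of $J$, or a left endpoint carrying an atom. The indicator $\zeta$ of $]-\infty,y_0]$ is not constant in $L^2(\mu)$, and the kernel of $L$ consists of the constants. So $\varphi=P_1\zeta\in\cD$ satisfies
$$
\varphi'(y_0)=\langle LP_1\zeta,\zeta\rangle<0 .
$$
The function $g=\Gamma(\varphi)$ belongs to $\cD$, so it is Lipschitz, and it is nonnegative by \eqref{eq:energy}. If $g(y_0)=0$, then $g(y)\le C|y-y_0|$. By \eqref{eq:energy}, $\mu$ would then have infinite mass immediately to the right of $y_0$. Hence $g(y_0)>0$, and ${\rm d}\mu=g^{-1}\varphi'^2\d y$ near $y_0$.

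Thus $\mu$ has no atom at an interior point or at a left endpoint. By symmetry it has none at a right endpoint. By \eqref{eq:der}, $\psi'$ is then continuous for all $\psi\in{\rm Dom}(L)$. So $\mu$ has a continuous positive density $\varrho$ in the interior of $J$. In the coordinate $x=\int\sqrt\varrho\d y$ the model is $P(I,p)$ with $p=\sqrt\varrho$. All functions in $\cD$ are $C^1$ on $I$, and
$$
\Gamma(\varphi,\psi)=\varphi_x\psi_x,\qquad (p\psi_x)_x=pL\psi,\qquad \varphi,\psi\in\cD .
$$

Keep $\varphi$ and $g$ as above, and work in a neighbourhood of $y_0$ where $g>0$. There $\psi_x=-\Gamma(\varphi,\psi)/\sqrt g$ for every $\psi\in\cD$, and both $\Gamma(\varphi,\psi)$ and $g$ lie in $\cD$. So if all functions in $\cD$ are $C^n$ there, they are all $C^{n+1}$. By induction they are smooth. Finally, $v=p\varphi_x$ solves $v_x=(L\varphi/\varphi_x)v$, so $v$ and $p$ are smooth.
\end{proof}

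By Lemma~\ref{thm:reg} and Theorem~\ref{thm:LP}, $p$ extends to a function in $\mathcal{LP}$. Hence $b=p'/p$ is meromorphic in the plane. Its poles are real and simple, and their residues are positive integers. From now on, primes denote derivatives with respect to $x$.

\begin{lemma}\label{thm:refl}
If $x_0$ is a finite endpoint of $I$, then $b(x_0-z)=-b(x_0+z)$ for all $z$.
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ is the left endpoint. Let $m\in\N_0$ be the order of the zero of $p$ at $0$, so that $b(x)-m/x$ is holomorphic near $0$. Let $\cA$ be the set of functions in $\cD$ that are smooth up to the endpoint $0$. It is an algebra containing the constants.

Every $\varphi\in\cA$ satisfies $\varphi'(0)=0$. For $m=0$ this follows from \eqref{eq:der}, which gives $p\varphi'\to0$ at $0$. For $m\ge1$ it follows because $L\varphi=\varphi''+b\varphi'$ lies in every $L^q(\mu)$, whereas $1/x$ is not in $L^{m+1}(\mu)$ near $0$. Consequently $\cA$ is stable under $L$, and hence under $\varphi\mapsto\Gamma(\varphi)=\varphi'^2$.

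If $\varphi=cx^n+O(x^{n+1})$ is in $\cA$ and $n\ge2$, then
$$
L\varphi=c\,n(n-1+m)x^{n-2}+O(x^{n-1}).
$$
No element of $\cA$ vanishes at $0$ to order exactly $1$. It follows that {\em no element of $\cA$ vanishes at $0$ to an odd order}.

Put $\lambda=2(m+1)$. By the method of Frobenius, the equation $w''+bw'=\lambda w$ has a solution $w=1+x^2+O(x^3)$ that is holomorphic at $0$. Let $w_0$ be the product of $w$ and a smooth cutoff that equals $1$ near $0$ and has small support.

A function $\psi$ in the form domain satisfies $|\psi(x)|^2\le C(1+\int_x^\delta{\rm d}r/p)$ near $0$, while $pw'=O(x^{m+1})$. So integration by parts produces no boundary term, and $w_0\in{\rm Dom}(L)$ with $Lw_0-\lambda w_0\in C_c^\infty(I)$. Iterating, we find that $\varphi=w_0-1\in\cA$.

Suppose that the Taylor series of $\varphi=x^2+\cdots$ has a first odd term $cx^{2j+1}$, where $c\ne0$ and $j\ge1$. The first odd term of $\varphi'^2=4x^2+\cdots$ is then $4(2j+1)cx^{2j+1}$. For $i\ge2$, the odd terms of $\varphi^i$ have degree at least $2j+3$. We can therefore choose $a_2,\ldots,a_j$ such that
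$$
\varphi'^2-4\varphi-\sum_{i=2}^ja_i\varphi^i=8jc\,x^{2j+1}+O(x^{2j+2}).
$$
The left-hand side belongs to $\cA$, which is a contradiction. Thus $w$ is even, and $b=(\lambda w-w'')/w'$ is odd.
\end{proof}

{\it Proof of Theorem~\ref{thm:main}, necessity.}
The function $p$ is entire of order at most $2$, has only real zeros, and has no zeros in $I$. By Hadamard's theorem, a zero-free entire function of order at most $2$ is the exponential of a polynomial of degree at most $2$. There are three cases.

If $I=\R$, then $p$ is zero-free. Being integrable, it is a normal density, and we have a Hermite model.

If $I$ is a half-line, we may assume that $I=\,]0,\infty[$. By Lemma~\ref{thm:refl}, $b$ is odd, so the only possible zero of $p$ is $0$, with some multiplicity $m\in\N_0$. Then $b(z)-m/z$ is affine and odd, say equal to $-az$. Integrability gives $a>0$, and we have a Laguerre model.

If $I$ is bounded, write $I=\,]0,\delta[$ and $a=\pi/(2\delta)$. Let $m,k\in\N_0$ be the orders of the zeros of $p$ at $0$ and $\delta$. By Lemma~\ref{thm:refl}, $b$ is odd about both endpoints and hence has period $2\delta$. So the zeros of $p$ lie in $\delta\Z$, with order $m$ at even multiples of $\delta$ and order $k$ at odd multiples. The quotient $p(z)/(\sin^m(az)\cos^k(az))$ is therefore entire, zero-free and of order at most $2$. Its logarithmic derivative is affine, periodic and odd, hence zero. We have a Jacobi model. $\quad\square$

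\section{Construction of the fields}

The Jacobi models come from fields with values in a sphere.

\begin{prop}\label{thm:sphere}
For $n\ge2$, Brownian motion on $\S^{n-1}$, with $L=\Delta$, is universal. The field can be chosen so that its law depends only on $\gamma$.
\end{prop}

\begin{proof}
It suffices to treat finite $T$ and to show that the law obtained depends only on $\gamma$. The laws on finite subsets of a general $T$ are then consistent, and Kolmogorov's theorem applies.

Write $\gamma(t,t')=|a(t)-a(t')|^2$ with $a:T\to\R^N$. Give $\mathfrak{so}(n)$ the inner product $-\frac12{\rm tr}(AB)$, and let $(E_r)$ be an orthonormal basis. Let $B_1,\ldots,B_N$ be independent standard Brownian motions in $\mathfrak{so}(n)$, run in an auxiliary time $s\in[0,1]$. For each $t\in T$, solve the Stratonovich equation
$$
{\rm d}g_t=\sum_{i=1}^Na_i(t)\,(\circ\,{\rm d}B_i)\,g_t,\qquad g_t(0)=I,
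$$
in $SO(n)$. Let $\Xi$ be uniform on $\S^{n-1}$ and independent of the $B_i$, and define
$$
Y(t)=g_t(1)^{-1}\Xi .
$$
Each $Y(t)$ is uniform and independent of the $B_i$.

Fix $o\in T$ and put $h_t=g_o^{-1}g_t$. Then
$$
{\rm d}h_t=\sum_i\bigl(a_i(t)-a_i(o)\bigr)(\circ\,{\rm d}\widetilde B_i)\,h_t,\qquad
\widetilde B_i=\int g_o^{-1}(\circ\,{\rm d}B_i)\,g_o .
$$
The It\^o correction in the last integral is a multiple of $g_o^{-1}\sum_r[E_r,E_r]\,g_o=0$. Conjugation is an isometry of $\mathfrak{so}(n)$, so by L\'evy's theorem the $\widetilde B_i$ are again independent standard Brownian motions.

Since $Y(t)=h_t(1)^{-1}Y(o)$, the law of $Y$ is unchanged when $a$ is replaced by $a-a(o)$. It therefore depends only on the Gram matrix of $a-a(o)$, which is determined by $\gamma$.

The operator $\sum_rE_r^2$ acts on $\S^{n-1}$ as $\Delta$. Hence $s\mapsto h_t(s)Y(t)$ is a stationary diffusion on the sphere with generator $\frac12\gamma(t,o)\Delta$. It starts at $Y(t)$ and ends at $Y(o)$, so this pair has law $\mu_{\gamma(t,o)}$.
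\end{proof}

{\it Proof of Theorem~\ref{thm:main}, sufficiency.}
The Hermite model is realized by the centred Gaussian field with covariance $a^{-1}e^{-a\gamma/2}$. The Laguerre model with $m\in\N_0$ is realized by the Euclidean norm of $m+1$ independent copies of this field.

For the Jacobi model with $m,k\in\N_0$, let $Y$ be the field of Proposition~\ref{thm:sphere} for $n=m+k+2$ and the variogram $a^2\gamma$. Define $X$ by
$$
\sin^2(aX)=Y_1^2+\cdots+Y_{m+1}^2 .
$$
On functions of this variable, $a^2\Delta$ acts as the Jacobi operator. The two semigroups have the same complete system of polynomial eigenfunctions, with the same eigenvalues, so they coincide on these functions. The same argument identifies the semigroup in the Laguerre case.

In all three cases the law of the field depends only on $\gamma$. It is therefore invariant under every bijection of $T$ preserving $\gamma$, and in particular under rotations of $\S^d$ and left translations of $G$ when $\gamma=\gamma_f$. $\quad\square$

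\medskip
We record the Jacobi case in the form needed for applications.

\begin{cor}
Let $\alpha,\beta>0$, and let $q_n$ be the orthonormal polynomials of the beta law $\mu$ with these parameters. A field on $\S^d\times\R$ with marginal law $\mu$ and
$$
{\rm E}\,q_n(V(t))\,q_j(V(t'))=\delta_{n,j}\,e^{-2n(n+\alpha+\beta-1)\gamma_f(t,t')},\qquad n,j\ge0,
$$
exists for every real $f\in\mathcal P(\S^d,\R)$ if and only if $2\alpha$ and $2\beta$ are integers.
\end{cor}

Indeed, these moments determine the bivariate laws, which are those of the Jacobi model with $a=1$, $m=2\alpha-1$ and $k=2\beta-1$. For $\alpha=\beta=1$ we obtain fields with uniform marginals whose factors are the Legendre polynomials.

\section{Applications to vector-valued and directional data}

On a complete manifold a smooth model is determined by $p$, because the differential operator is essentially self-adjoint \cite{BGL}. Theorem~\ref{thm:LP} strongly restricts both $p$ and the metric.

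\begin{thm}
Consider a smooth model on $M$.
\begin{enumerate}
\item[{\rm(i)}] If it is universal, then $M$ has nonnegative sectional curvature.
\item[{\rm(ii)}] For $M=\R^n$ it is universal if and only if $p$ is a normal density. For a flat torus, and in particular for the circle, it is universal if and only if $p$ is constant.
\item[{\rm(iii)}] If $M$ is a closed surface and $p$ is constant, then it is universal if and only if $M$ has constant nonnegative curvature.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $c$ be a unit speed geodesic, and let $v$ be a unit vector orthogonal to $c'(0)$. In a parallel frame of $c'^\perp$, let $A,B$ be the matrix solutions of the Jacobi equation with $A(0)=B'(0)=I$ and $A'(0)=B(0)=0$.

For $\lambda\in\R$, let $u$ be the signed distance to a hypersurface through $c(0)$ with normal $c'(0)$, chosen so that the Hessian of $u$ at $c(0)$ is $\lambda vv^T$. Along $c$, the function $\Delta u$ is the logarithmic derivative of $\det(A+\lambda Bvv^T)$. So the function $Q_\lambda\in\mathcal{LP}$ given by Theorem~\ref{thm:LP} satisfies, near $0$,
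$$
Q_\lambda=Q_0\,(1+\lambda\psi),\qquad
\psi(h)=v\cdot A(h)^{-1}B(h)v=h+\tfrac13Kh^3+O(h^4).
$$
Here $K$ is the curvature of the plane spanned by $c'(0)$ and $v$.

Thus $\psi=Q_1/Q_0-1$ extends meromorphically, with real poles only. Off the real axis, $1+\lambda\psi$ has no zeros for any real $\lambda$. By the open mapping theorem, $\psi$ takes no real value there. Since $\psi'(0)=1$, it maps the upper half-plane into itself. In its Nevanlinna representation \cite{Do}, the positive measure $\sigma$ vanishes near $0$. Hence
$$
2K=\psi'''(0)=6\int r^{-4}\d\sigma(r)\ge0 .
$$

(ii) Lift $p$ to $\R^n$ in the case of a torus, and take $u$ locally linear. By Theorem~\ref{thm:LP}, the restriction of $p$ to any line is real analytic and belongs to $\mathcal{LP}$. It has no zeros, so $\log p$ is a polynomial of degree at most $2$ on every line, and hence on $\R^n$. Integrability, respectively periodicity, gives the necessity.

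Conversely, a normal density gives a product of Hermite models in suitable orthonormal coordinates. On a torus, add a uniform random point to an independent Gaussian field $W$ whose coordinates are independent and satisfy ${\rm E}(W_i(t)-W_i(t'))^2=\gamma(t,t')$.

(iii) Assume that the model is universal, and let $K(h)$ be the curvature along a geodesic. The functions $Q_0,Q_1$ of part (i) solve $Q''+KQ=0$ near $0$ and have Wronskian $1$. So $K$ agrees near $0$ with the entire function $\widetilde K=Q_0'Q_1''-Q_1'Q_0''$. The same argument at other base points shows that $K$ is real analytic, so $K=\widetilde K$ on $\R$.

Now $\widetilde K=-Q_0''/Q_0$, and $Q_0$ has finite order. By the lemma on the logarithmic derivative \cite{H}, the Nevanlinna characteristic of the entire function $\widetilde K$ is $O(\log r)$. So $\widetilde K$ is a polynomial. It is bounded on $\R$, hence constant. The curvature is thus constant along every geodesic, and it is nonnegative by (i).

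Conversely, a closed surface of constant nonnegative curvature is the quotient of a round sphere or a flat torus by a finite group of isometries. Project the fields of Proposition~\ref{thm:sphere} and part (ii).
\end{proof}

\end{document}
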